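\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,cite,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\newtheorem{case}{Case}

\begin{document}

\title{Short proofs for rainbow triangles and cliques\\ in edge-colored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ehard and Mohr proved that an edge-colored graph with $n$ vertices, $m$ edges and $c$ colors has at least $k$ rainbow triangles whenever $m+c\geq\binom{n+1}{2}+k-1$. We prove this in a few lines by deleting a vertex of minimum degree. The proof uses no earlier result, not even the case $k=1$.

The same induction yields their description of the extremal graphs, and their color degree version follows by a recoloring. We also give a short self-contained proof of their characterization of the extremal graphs without a rainbow clique of order at least six.
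\end{abstract}

\section{Introduction}

By Mantel's theorem~\cite{ma}, the first case of Tur\'an's theorem~\cite{tu}, more than $n^2/4$ edges on $n$ vertices force a triangle. How many triangles are forced just above this threshold was determined by Rademacher, Erd\H{o}s~\cite{er}, and Lov\'asz and Simonovits~\cite{losi}. The corresponding questions for edge-colored graphs concern {\it rainbow} subgraphs, in which no color is repeated. They go back to Erd\H{o}s, Simonovits and S\'os~\cite{ersiso}, who showed that $n$ colors on $K_n$ force a rainbow triangle. For an arbitrary edge-colored graph $G$, Li, Ning, Xu, and Zhang~\cite{linixuzh} found a condition on the sum of the number of edges $m(G)$ and the number of colors $c(G)$.

\begin{theorem}[Li et al.~\cite{linixuzh}]\label{thm:li}
Every edge-colored graph $G$ of order $n$ with $m(G)+c(G)\geq\binom{n+1}{2}$ has a rainbow triangle.
\end{theorem}

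Fujita, Ning, Xu, and Zhang~\cite{funixuzh} asked how large this sum has to be to force $k$ rainbow triangles. The answer is the main theorem of Ehard and Mohr~\cite{ehmo}, which is sharp for $n\geq3k$.

\begin{theorem}[Ehard and Mohr~\cite{ehmo}]\label{thm:m+c}
Let $k$ be a positive integer. Every edge-colored graph $G$ of order $n$ with $m(G)+c(G)\geq\binom{n+1}{2}+k-1$ has at least $k$ rainbow triangles.
\end{theorem}

The only earlier proof we know of has two stages. First, Theorem~\ref{thm:li} is proved in~\cite{linixuzh} from Mantel's theorem, by deleting edges and vertices from a minimal counterexample and then summing an inequality over all vertices. This is the base case for a second argument of the same kind in~\cite{ehmo}, in which $k$, $n$ and $m(G)$ are minimized in turn.

Our main purpose is to replace both stages by one induction on $n$. The new observation is that the vertex to be deleted can be chosen without looking at the colors: any vertex of minimum degree will do. We need no averaging, no edge deletion and no separate case $k=1$, and we do not use Mantel's theorem.

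The induction also shows when equality holds. A {\it monochromatic cut} of an edge-colored complete graph is a partition of its vertices into two non-empty sets such that only one color occurs between them. Following~\cite{funixuzh,ehmo}, we define classes $\mathcal{G}_k$ recursively. An edge-colored complete graph $G$ of order $n$ belongs to $\mathcal{G}_k$ if it has $n+k-1$ colors and exactly $k$ rainbow triangles, and one of the following holds:
\begin{itemize}
\item $G$ is a single vertex or a rainbow triangle;
\item $G$ has a monochromatic cut $(V_1,V_2)$ with $G[V_1]\in\mathcal{G}_i$ and $G[V_2]\in\mathcal{G}_j$, where $i+j=k$.
\end{itemize}

\begin{theorem}[Ehard and Mohr~\cite{ehmo}]\label{thm:char}
Let $k\geq0$, and let $G$ be an edge-colored graph of order $n$ with exactly $k$ rainbow triangles. If $m(G)+c(G)\geq\binom{n+1}{2}+k-1$, then $G\in\mathcal{G}_k$.
\end{theorem}

In~\cite{ehmo}, this is stated with the additional hypothesis $n\geq3k$. It is reduced there to the case $k=0$, which was proved in~\cite{funixuzh} using the structure theorem for Gallai colorings (see~\cite{gysi}). Our proof needs neither the hypothesis nor the structure theorem.

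The {\it color degree} $d^c_G(v)$ of a vertex $v$ counts the colors that occur on the edges at $v$.

\begin{theorem}[Ehard and Mohr~\cite{ehmo}]\label{thm:sum}
Let $k$ be a positive integer. Every edge-colored graph $G$ of order $n$ with $\sum_{v\in V(G)}d^c_G(v)\geq\binom{n+1}{2}+k-1$ has at least $k$ rainbow triangles.
\end{theorem}

The proofs in~\cite{linixuzh} (for $k=1$) and~\cite{ehmo} orient an edge-minimal counterexample and count directed triangles. We deduce Theorem~\ref{thm:sum} directly from Theorem~\ref{thm:m+c} by giving each monochromatic component its own color. For counting results under a minimum color degree condition, see~\cite{linishzh,niti}.

We turn to larger cliques. Let $T_{n,q}$ be the balanced complete $q$-partite graph of order $n$, and let $t_{n,q}$ be its number of edges. Building on~\cite{mone,sc}, Xu, Hu, Wang, and Zhang~\cite{xuhuwazh} proved for $n\geq k\geq4$ that $m(G)+c(G)\leq\binom{n}{2}+t_{n,k-2}+1$ if $G$ has order $n$ and no rainbow $K_k$. Ehard and Mohr determined the case of equality for $k\geq6$. Let $\mathcal{H}_k$ consist of the edge-colored complete graphs, of order $n$ say, that have $t_{n,k-2}+1$ colors, have no rainbow $K_k$, and contain a rainbow copy $T$ of $T_{n,k-2}$ such that
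\begin{enumerate}[label=(\Roman*)]
\item all edges outside $T$ have the one color that is missing from $T$, or
\item $\lfloor n/(k-2)\rfloor=1$.
\end{enumerate}
For $k\geq6$, the next statement contains both the bound and the characterization.

\begin{theorem}[Xu et al.~\cite{xuhuwazh}, Ehard and Mohr~\cite{ehmo}]\label{thm:Kk}
Let $n\geq k\geq6$, and let $G$ be an edge-colored graph of order $n$ without a rainbow $K_k$. If $m(G)+c(G)\geq\binom{n}{2}+t_{n,k-2}+1$, then $G\in\mathcal{H}_k$.
\end{theorem}

Here we keep the general plan of~\cite{ehmo}, but we merge its two inductions into one and do not use the bound from~\cite{xuhuwazh}.

All graphs are finite and simple and have at least one vertex, and colorings need not be proper. We write $r(G)$ for the number of rainbow triangles in $G$, and $r_G(v)$ for the number of those that contain $v$. As in~\cite{linixuzh}, a color of $G$ is {\it $v$-saturated} if it does not occur in $G-v$. For each $v$-saturated color, choose one vertex that is joined to $v$ in this color. We call the chosen vertices a {\it saturated set} of $v$. Such a set $S$ has $c(G)-c(G-v)$ elements. The edges from $v$ to $S$ have distinct colors, none of which occurs in $G-v$, so
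\begin{equation}\label{eq:extend}
\text{every rainbow clique in $G[S]$ forms a rainbow clique together with $v$.}
\end{equation}
This fact is also used in~\cite{funixuzh,ehmo}.

Section~\ref{sec:2} contains the proofs of Theorems~\ref{thm:m+c}, \ref{thm:char} and~\ref{thm:sum}, and Section~\ref{sec:3} that of Theorem~\ref{thm:Kk}.

\section{Rainbow triangles}\label{sec:2}

We start with the main theorem. The count of neighbors in its proof is the familiar one from the proof of Mantel's theorem, applied to a saturated set.

\begin{proof}[Proof of Theorem~\ref{thm:m+c}]
We show by induction on $n$ that
$$r(G)\geq m(G)+c(G)-\binom{n+1}{2}+1.$$
For $n=1$, both sides are zero. For $n\geq2$, let $v$ be a vertex of minimum degree, and let $S$ be a saturated set of $v$. A vertex $u\in S$ has at least $d_G(u)-(n-|S|)\geq d_G(v)+|S|-n$ neighbors in $S$. By~\eqref{eq:extend}, each of them forms a rainbow triangle with $u$ and $v$. Hence
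\begin{equation}\label{eq:key}
r_G(v)\geq d_G(v)+|S|-n,
\end{equation}
and this holds trivially if $S$ is empty. Since $G-v$ has $m(G)-d_G(v)$ edges and $c(G)-|S|$ colors, the induction hypothesis gives
$$r(G-v)\geq m(G)-d_G(v)+c(G)-|S|-\binom{n}{2}+1.$$
Adding~\eqref{eq:key} to this inequality completes the proof.
\end{proof}

To study equality, let
$$\varepsilon(G)=r(G)-m(G)-c(G)+\binom{n+1}{2}-1.$$
For $n\geq2$, the difference $\varepsilon(G)-\varepsilon(G-v)$ is the slack in~\eqref{eq:key}. Thus the proof above shows that
\begin{equation}\label{eq:eps}
\varepsilon(G)\geq\varepsilon(G-v)\geq0\quad\text{for every vertex $v$ of minimum degree.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
The hypothesis and $\varepsilon(G)\geq0$ give $\varepsilon(G)=0$. We show by induction on $n$ that $\varepsilon(G)=0$ implies $G\in\mathcal{G}_{r(G)}$. This is clear for $n=1$. Let $n\geq2$, let $v$ be a vertex of minimum degree, and let $S$ be a saturated set of $v$.

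By~\eqref{eq:eps}, we have $\varepsilon(G-v)=0$ and equality in~\eqref{eq:key}. By induction, $G-v$ is complete. So~\eqref{eq:extend} yields
$$r_G(v)\geq\binom{|S|}{2}\geq|S|-1\geq d_G(v)+|S|-n=r_G(v).$$
Equality holds throughout. Therefore $G$ is complete, $|S|\in\{1,2\}$, and every rainbow triangle at $v$ lies in $S\cup\{v\}$. From $\varepsilon(G)=0$ we now get $c(G)=n+r(G)-1$.

In a complete graph every vertex has minimum degree. Repeated use of~\eqref{eq:eps} thus gives $\varepsilon(H)=0$ for every induced subgraph $H$ of $G$, and by induction $H\in\mathcal{G}_{r(H)}$ if $H\neq G$. No rainbow triangle meets both sides of a monochromatic cut. So it remains to show that $G$ is a rainbow triangle or has a monochromatic cut. Let $U\supseteq S$ be the set of all vertices that are joined to $v$ in a $v$-saturated color.

\begin{case}
$U=V(G)\setminus\{v\}$.
\end{case}
If $|S|=1$, then $(\{v\},U)$ is a monochromatic cut. If $|S|=2$, then there are two colors at $v$, say on $a$ and $b$ edges. Both are $v$-saturated, so $ab=r_G(v)=1$, and $G$ is a rainbow triangle.

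\begin{case}
$U\neq V(G)\setminus\{v\}$.
\end{case}
Let $u\in U$ and $w\notin U\cup\{v\}$. The triangle $uvw$ is not rainbow, because $w\notin S$. The color of $uv$ is $v$-saturated, while the colors of $uw$ and $vw$ are not. Hence $uw$ and $vw$ have the same color.

The graph $G-U$ has at least two and fewer than $n$ vertices. It is not a rainbow triangle, since it contains $v$ but no vertex of $S$. By induction, it has a monochromatic cut. Adding $U$ to the side of $v$ gives a monochromatic cut of $G$.
\end{proof}

A connection between the color degree sum and $m+c$ was observed in~\cite{linixuzh} for colorings that come from digraphs. The following proof provides one for every coloring.

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
For each color, take the non-trivial components of the subgraph formed by the edges of that color, and let $F_1,\dots,F_\ell$ be the list of all these components. Obtain $G'$ from $G$ by giving color $i$ to the edges of $F_i$. Two edges with a common end have the same color in $G'$ exactly if they do in $G$, so $r(G')=r(G)$. Each vertex $v$ lies in $d^c_G(v)$ of the $F_i$, and each $F_i$ is connected. Hence
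\begin{equation}\label{eq:sum}
\sum_{v\in V(G)}d^c_G(v)=\sum_{i=1}^{\ell}|V(F_i)|\leq\sum_{i=1}^{\ell}\big(m(F_i)+1\big)=m(G')+c(G'),
\end{equation}
and Theorem~\ref{thm:m+c} applies to $G'$.
\end{proof}

\section{Rainbow cliques}\label{sec:3}

Throughout this section, $q=k-2\geq4$. We need one lemma. It is Lemma~9 of~\cite{ehmo}, and our proof is a condensed form of the one given there.

\begin{lemma}\label{lem:inner}
Let $n\geq2q$, and let $G$ be an edge-colored $K_n$ with $t_{n,q}+1$ colors and no rainbow $K_k$. If $T$ is a rainbow copy of $T_{n,q}$ in $G$, then all edges outside $T$ have the color that is missing from $T$.
\end{lemma}

\begin{proof}
Call the missing color $0$, and call the edges outside $T$ {\it inner}. Every part of $T$ has at least two vertices and so contains an inner edge. For an inner edge $f$ of non-zero color, let $f^*$ be the edge of $T$ with the same color.

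\begin{claim*}
If $e$ and $f$ are inner edges in different parts, and $e$ has color $0$ while $f$ does not, then $f^*$ joins an end of $e$ to an end of $f$.
\end{claim*}
Otherwise, $f^*$ has an end $z$ that lies on neither $e$ nor $f$. The ends of $e$ and $f$, together with one vertex different from $z$ in each of the other $q-2$ parts, then span a rainbow $K_k$. This proves the claim.

Suppose that some inner edge has non-zero color. Since color $0$ also occurs and every part contains an inner edge, we can choose inner edges $e=xy$ of color $0$ and $f_1$ of non-zero color in different parts. Choose inner edges $f_2$ and $f_3$ in a third and a fourth part. By the claim, $f_1^*$ joins $e$ to $f_1$. So it meets neither $f_2$ nor $f_3$, and by the claim again, neither of them has color $0$. Hence $f_i^*$ joins $e$ to $f_i$ for $i=1,2,3$. In particular, $f_1,f_2,f_3$ have distinct colors. Two of the edges $f_1^*,f_2^*,f_3^*$ have the same end on $e$, say $f_i^*$ and $f_j^*$ contain $x$. Now $y$, the ends of $f_i$ and $f_j$, and one vertex from each of the other $q-3$ parts span a rainbow $K_k$, a contradiction.
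\end{proof}

\setcounter{case}{0}
\begin{proof}[Proof of Theorem~\ref{thm:Kk}]
By Lemma~\ref{lem:inner}, it suffices to show that $G$ is complete, has $t_{n,q}+1$ colors, and contains a rainbow $T_{n,q}$. We use induction on $n$.

For $n=k$, the hypothesis reads $m(G)+c(G)\geq2\binom{k}{2}-1$. As $G$ is not a rainbow $K_k$, it is complete and has $\binom{k}{2}-1=t_{k,q}+1$ colors. So there is exactly one pair of edges with the same color. Deleting one of them, and any edge disjoint from it, leaves a rainbow $T_{k,q}$.

Let $n>k$. We find a vertex to delete by averaging, as in~\cite{kanesi,ehmo}. Let $a$ be the number of vertices in the largest parts of $T_{n,q}$. Then $a\geq3$, since $n\geq q+2$. Deleting one of these vertices from $T_{n,q}$ leaves $t_{n-1,q}$ edges, and deleting any other vertex leaves one edge fewer. Summing over the vertices gives $(n-2)t_{n,q}=nt_{n-1,q}-(n-a)$. Each edge and each color of $G$ occurs in at least $n-2$ of the graphs $G-v$, so
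\begin{align*}
\sum_{v\in V(G)}\big(m(G-v)+c(G-v)\big)&\geq(n-2)\left(\binom{n}{2}+t_{n,q}+1\right)\\
&=n\left(\binom{n-1}{2}+t_{n-1,q}\right)+a-2.
\end{align*}
Since $a-2>0$, the induction hypothesis applies to $G-v$ for some vertex $v$. Thus $G-v$ is complete, and its colors are those of a rainbow copy $T$ of $T_{n-1,q}$ and one further color $0$.

Let $S$ be a saturated set of $v$, let $W=V(G-v)\setminus S$, and let $p=\lfloor(n-1)/q\rfloor$ be the size of a smallest part of $T$. As $t_{n,q}=t_{n-1,q}+n-1-p$, we have
$$c(G)=t_{n-1,q}+1+|S|=t_{n,q}+1+p-|W|.$$
The hypothesis and $m(G)\leq\binom{n}{2}$ therefore give $|W|\leq p$. Moreover, if $|W|=p$, then $G$ is complete and has $t_{n,q}+1$ colors. It remains to show that $|W|=p$ and to find a rainbow $T_{n,q}$.

\begin{case}
$W$ contains a part of $T$.
\end{case}
Then $W$ is itself a part and $|W|=p$. Adding $v$ to this part gives a rainbow $T_{n,q}$.

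\begin{case}
$S$ meets every part of $T$.
\end{case}
No edge of color $0$ has both ends in $S$. Indeed, these ends and one vertex of $S$ from each other part would span a rainbow $K_{k-1}$, which extends to a rainbow $K_k$ by~\eqref{eq:extend}.

If $p\geq2$, then Lemma~\ref{lem:inner}, applied to $G-v$, shows that $S$ has only one vertex in each part. But then $|W|\geq q(p-1)>p$, a contradiction. Hence $p=1$, and all parts have size $1$ or $2$. Let $xy$ be an edge of color $0$ in $G-v$, so that $\{x,y\}$ is a part. One of its ends lies in $W$, say $W=\{x\}$, and so $|W|=p$. Choose a part $\{z\}$ of size $1$, and replace the parts $\{x,y\}$ and $\{z\}$ by $\{x,v\}$ and $\{y,z\}$. The resulting copy of $T_{n,q}$ uses only $xy$, edges of $T$, and edges from $v$ to $S$. It is therefore rainbow.
\end{proof}

\section{Concluding remarks}

We have given self-contained proofs of the four main results of~\cite{ehmo}. Our proof of Theorem~\ref{thm:Kk} uses $k\geq6$ in Lemma~\ref{lem:inner}, where four parts are needed. The extremal graphs for $k=4$, $n\geq8$ and for $k=5$, $n\geq9$ were determined by Liu, Peng, and Yang~\cite{lipeya}.

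The rainbow triangles of a graph in $\mathcal{G}_k$ are vertex-disjoint. As Theorem~\ref{thm:char} holds for all $n$, it follows that the hypothesis of Theorem~\ref{thm:m+c} forces $k+1$ rainbow triangles when $n<3k$. So $n\geq3k$ is exactly the range in which that theorem is sharp. In contrast, the recoloring shows that Theorem~\ref{thm:sum} is never sharp for $k\geq2$.

\begin{proposition}
Let $k\geq2$. Every edge-colored graph $G$ of order $n$ with $\sum_{v\in V(G)}d^c_G(v)\geq\binom{n+1}{2}+k-1$ has at least $k+1$ rainbow triangles.
\end{proposition}

\begin{proof}
Otherwise $r(G)=k$ by Theorem~\ref{thm:sum}. Let $G'$ be as in the proof of that theorem. By Theorem~\ref{thm:char}, $G'\in\mathcal{G}_k$. So $m(G')+c(G')=\binom{n+1}{2}+k-1$, and equality holds in~\eqref{eq:sum}. Hence every color class of $G'$ is a tree, and $G'$ has no monochromatic $4$-cycle. Each cut in the recursive description of $G'$ therefore splits off a single vertex. This leaves at most one rainbow triangle, contrary to $k\geq2$.
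\end{proof}

\end{document}
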